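# A short, classification-free proof of the generalized Auslander conjecture for rank-one factors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

"Proper" means properly discontinuous throughout. We give a new proof of the main theorem of Tomanov's paper [T2, Theorem 1.2].

**Theorem A.** *Let $G$ be a real linear algebraic group and $H$ an algebraic subgroup containing a maximal reductive subgroup of $G$. Suppose that every simple factor of a Levi subgroup of $G$ has real rank at most one. If $\Gamma\le G$ acts properly and cocompactly on $X=G/H$, then $\Gamma$ is virtually solvable.*

**Previous work.** For affine actions the theorem is due to Tomanov [T1] and Soifer [So], following Fried–Goldman [FG], Goldman–Kamishima [GK] and Grunewald–Margulis [GM]. The general form was proved independently by Dekimpe–Petrosyan [DP] and Tomanov [T2]. The shortest proof I know of is in [T2, §§2–3].

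We keep two ideas from this literature. One is the comparison of $\dim X$ with the dimension of a symmetric space, introduced in [FG]. The other is that an element without fixed points has eigenvalue $1$.

**What is new.** The two substantial parts of the proof in [T2] are replaced by elementary arguments.

1. *The dimension estimate needs no classification.* In [T2, §3.1] one compares, using tables, the smallest representation of each rank-one group with its symmetric space. One then decomposes representations into tensor products and determines all cases of equality. Lemma 1 below replaces all of this. Its key point is that a compact set contains no affine line.

2. *Removing the radical needs no theory of discrete solvable groups.* Both [T2, 2.2–2.3] and [DP, 2.6–2.9] embed a discrete solvable group, up to finite index, as a lattice in a connected group. They then show that this group has the same orbits as its Zariski closure. We remove one *abelian* normal subgroup at a time. We need only that a subgroup spanning a real vector space is cocompact in it.

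The transitivity and linearization results [T2, 2.1 and 2.6] are also unnecessary.

The proof of Theorem A occupies §§3–4. The appendix gives a short proof of the other theorem of [T2], Auslander's conjecture in dimension at most five.

## 2. Standard facts

We use three classical inputs, all also used in [T2].

**(F1) Structure theory** [Mo, Ro, Bi]. Write $G=S\ltimes U$, with $S$ maximal reductive and $U$ the unipotent radical. Every reductive subgroup, and in particular every commutative group of semisimple elements, is conjugate into $S$ by an element of $U$. If $S\subset H$, then $X=U/(U\cap H)$ is isomorphic to $\mathbb R^n$. Thus every reductive subgroup fixes a point of $X$. Orbits of unipotent algebraic subgroups on $X$ are closed.

**(F2) Selberg's lemma** [Ra, Chapter VI]. A finitely generated subgroup of $\mathrm{GL}_N(\mathbb R)$ has a torsion-free subgroup of finite index.

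**(F3) Auslander's projection theorem** [Ra, Theorem 8.24]. Let $R$ be a closed connected solvable normal subgroup of a Lie group $G$, and let $\Gamma\le G$ be discrete. Then the closure of the image of $\Gamma$ in $G/R$ has solvable identity component.

We also use the basic properties of a Cartan decomposition $\mathfrak l=\mathfrak k\oplus\mathfrak p$ of a real semisimple Lie algebra [Kn, Chapter VI]:

- It is the sum of Cartan decompositions of the simple ideals, and compact ideals contribute nothing to $\mathfrak p$.
- The associated symmetric space is diffeomorphic to $\mathfrak p$.
- In every finite-dimensional real representation, elements of $\mathfrak p$ have trace zero and are diagonalizable over $\mathbb R$.
- In real rank one, $\exp\mathfrak k$ acts transitively by conjugation on the lines of $\mathfrak p$.

## 3. A lemma in linear algebra

**Lemma 1.** *Let $V$ be a finite-dimensional real vector space. Let $\mathfrak l\subset\mathfrak{gl}(V)$ be a semisimple Lie algebra whose simple ideals have real rank at most one, with Cartan decomposition $\mathfrak k\oplus\mathfrak p$. Then $\dim\mathfrak p\le\dim V$. If equality holds, $\mathfrak p$ contains an invertible operator.*

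*Proof.* We use induction on $\dim V$. Discard the compact ideals, which does not change $\mathfrak p$. The case $\mathfrak l=0$ is trivial, since the unique operator on the zero space is invertible. Three cases remain.

**Case 1: $\mathfrak l$ is simple.** Give $\mathfrak p$ the Killing norm. Its unit vectors are conjugate up to sign, so they have the same eigenvalues up to sign. The norm therefore takes only finitely many values on the closed set
$$C=\{Y\in\mathfrak p : 1\text{ is an eigenvalue of }Y\}.$$
So $C$ is compact. It is nonempty, because a nonzero element of $\mathfrak p$ has a nonzero real eigenvalue. Consequently
$$E=\{[v]\in\mathbb P(V): Yv=v\text{ for some }Y\in\mathfrak p\}$$
is closed and nonempty.

For $v\in V$, let $e_v:\mathfrak p\to V$ be the linear map $Y\mapsto Yv$. If $[v]\in E$, then $e_v^{-1}(v)$ is a nonempty affine subspace contained in $C$, hence a point. Thus $e_v$ is injective, and $\dim\mathfrak p\le\dim V$.

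If the dimensions are equal, then $E=\{[v]: e_v\text{ is bijective}\}$, which is open. Since $\mathbb P(V)$ is connected, $E=\mathbb P(V)$. So $Yv\ne0$ whenever $Y\neq0$ and $v\ne0$, and every nonzero $Y\in\mathfrak p$ is invertible.

**Case 2: $V$ is reducible.** Write $V=V_1\oplus V_2$ with nonzero submodules $V_i$, and let $\mathfrak p_i$ be the image of $\mathfrak p$ in $\mathfrak{gl}(V_i)$. By induction,
$$\dim\mathfrak p\le\dim\mathfrak p_1+\dim\mathfrak p_2\le\dim V_1+\dim V_2 .$$
Equality forces $\dim\mathfrak p_i=\dim V_i$ for both $i$. By induction, both polynomials $Y\mapsto\det(Y|_{V_i})$ are then nonzero on $\mathfrak p$. So is their product $\det Y$.

**Case 3: $V$ is irreducible and $\mathfrak l$ is not simple.** Split $\mathfrak l=\mathfrak l_1\oplus\mathfrak l_2$ into ideals, with $\mathfrak p=\mathfrak p_1\oplus\mathfrak p_2$ and $\dim\mathfrak p_1\ge\dim\mathfrak p_2>0$. Take $0\ne Y\in\mathfrak p_2$. Having trace zero, $Y$ has $k\ge2$ distinct eigenvalues.

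Each eigenspace of $Y$ is an $\mathfrak l_1$-module. It is faithful: the vectors killed by a nonzero ideal of $\mathfrak l_1$ form a proper $\mathfrak l$-submodule of $V$, which must be zero. Applying the induction hypothesis to each eigenspace gives
$$\dim V\ge k\dim\mathfrak p_1\ge2\dim\mathfrak p_1\ge\dim\mathfrak p .$$
Equality forces $k=2$. Since $Y$ has trace zero, neither eigenvalue is then zero, so $Y$ is invertible. ∎

## 4. Proof of Theorem A

Intersecting $G,H,\Gamma$ with the identity component of $G$ in the usual topology does not change $X$, and replaces $\Gamma$ by a subgroup of finite index. We therefore work with identity components of real algebraic groups, carrying the induced Zariski topology. This class is closed under quotients by Zariski closed normal subgroups. The images of $S,U,H$ play the same roles in such a quotient.

The rank hypothesis passes to quotients. It also passes to subgroups, because it says that $\mathfrak g=\operatorname{Lie}G$ has no simple subalgebra of real rank at least two. Indeed, any simple subalgebra embeds in one of the simple factors.

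We argue by induction on $\dim G$.

### Step 0. Normalizations

The group $\Gamma$ is finitely generated, since it acts properly and cocompactly on a connected manifold. By (F2) we may assume that it is torsion-free. It then acts freely.

Let $G'=S'\ltimes U'$ be the identity component of the Zariski closure of $\Gamma$. By (F1), $S'$ fixes a point $x$, and $G'x=U'x$ is closed in $X$. So the finite-index subgroup $\Gamma\cap G'$ acts properly and cocompactly on $G'x=G'/G'_x$, where $G'_x\supset S'$. Replace $(G,X,\Gamma)$ by $(G',G'x,\Gamma\cap G')$. Then divide by the kernel of the action, which meets $\Gamma$ trivially.

None of this increases $\dim G$. We may thus assume that **$\Gamma$ is torsion-free and Zariski dense, and $G$ acts faithfully.** We may also assume $n=\dim X\ge1$, since otherwise $\Gamma$ is trivial.

### Step 1. Abelian normal subgroups

Suppose that $\Gamma$ has an abelian normal subgroup $\Delta\ne1$. Its Zariski closure $D$ is abelian and normal in $G$. The semisimple elements of $D$ form a normal subgroup of $G$. By (F1) this subgroup fixes a point of $X$. Being normal, it fixes every point, so it is trivial.

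Hence $D$ is abelian and unipotent, that is, a real vector space. By Zariski density $\Delta$ spans $D$, so $D=\Delta B$ for some compact $B\subset D$.

The group $\Gamma/(\Gamma\cap D)\le G/D$ acts cocompactly on $D\backslash X=G/HD$. We check that it acts properly. Every compact subset of $D\backslash X$ lies in the image of a compact set $Q\subset X$. If $\gamma Q$ meets $DQ=\Delta BQ$, then $\delta\gamma Q$ meets the compact set $BQ$ for some $\delta\in\Delta$. By properness on $X$, such $\gamma$ lie in finitely many cosets of $\Delta$.

By induction $\Gamma/(\Gamma\cap D)$ is virtually solvable, and hence so is $\Gamma$.

From now on suppose that $\Gamma$ has no nontrivial abelian normal subgroup. We derive a contradiction. Put $\mathfrak l=\operatorname{Lie}[S,S]$, and choose a Cartan decomposition $\mathfrak l=\mathfrak k\oplus\mathfrak p$.

### Step 2. The inequality $n\le\dim\mathfrak p$

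Let $R$ be the connected solvable radical of $G$. Then $\Gamma\cap R=1$. Otherwise the last nontrivial term of its derived series would be an abelian normal subgroup of $\Gamma$.

The group $\Gamma$ is discrete because it acts properly. By (F3), the closure of its image in $G/R$ has solvable Lie algebra. This subalgebra is normalized by $\Gamma$, so by Zariski density it is an ideal of $\operatorname{Lie}(G/R)\cong\mathfrak l$. It is therefore zero.

Thus $\Gamma$ embeds discretely in $G/R$, a semisimple group with finite centre. Being torsion-free, it acts freely and properly on the symmetric space $M\cong\mathfrak p$. Both $\Gamma\backslash M$ and the closed $n$-manifold $\Gamma\backslash X$ are $K(\Gamma,1)$ spaces. Hence
$$H_n(\Gamma\backslash M;\mathbb Z/2)\cong H_n(\Gamma\backslash X;\mathbb Z/2)\ne0,$$
and $n\le\dim M=\dim\mathfrak p$.

### Step 3. The inequality $\dim\mathfrak p<n$

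Let $o=eH$ and $V=T_oX=\mathfrak g/\mathfrak h$. Let $\rho:G\to S\to\mathrm{GL}(V)$ be the projection followed by the adjoint action of $S$. By Lemma 1, it suffices to prove two assertions.

*The algebra $\mathfrak l$ acts faithfully on $V$.* Let $\mathfrak l_0$ be the kernel. Complete reducibility gives $\mathfrak g=\mathfrak h\oplus\mathfrak m$ with $[\mathfrak l_0,\mathfrak m]=0$. So $\exp\mathfrak l_0$ fixes the neighbourhood $\exp(\mathfrak m)\,o$ of $o$ pointwise. By analyticity it fixes all of $X$, and therefore $\mathfrak l_0=0$.

*No element of $\mathfrak p$ is invertible on $V$.* Let $1\ne\gamma\in\Gamma$. By (F1), some conjugate $g$ of $\gamma$ has Jordan decomposition $g=s\exp\xi$, with $s\in S$, $\xi$ nilpotent and $\operatorname{Ad}(s)\xi=\xi$. Since $g$ does not fix $o$, we have $\xi\notin\mathfrak h$. So $\rho(s)$ fixes a nonzero vector of $V$. It has the same eigenvalues as $\rho(\gamma)$, whence
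$$\det(\rho(\gamma)-1)=0 .$$
This also holds for $\gamma=1$, so by Zariski density it holds on all of $G$. In particular $\rho(\exp Y)$ has eigenvalue $1$ for every $Y\in\mathfrak p$. The eigenvalues of $Y$ on $V$ are real, so one of them is $0$.

Steps 2 and 3 contradict each other. This proves Theorem A. ∎

## Appendix. Dimension at most five

**Theorem B** [T2, Theorem 4.5]. *If $n\le5$ and $\Gamma\le\operatorname{Aff}(\mathbb R^n)$ acts properly and cocompactly, then $\Gamma$ is virtually solvable.*

Abels, Margulis and Soifer [AMS2] prove this for $n\le6$. The dynamical argument below originates with Margulis [Ma], and in case (a) it follows [T2] and [AMS2]. For case (b), [T2] quotes a theorem of Margulis [AMS1]. We reduce Margulis's parity argument to one determinant, so that a single calculation covers both cases.

We use two further inputs.

**(F4)** By the list of low-dimensional representations, a Zariski connected semisimple irreducible subgroup of $\mathrm{GL}_m(\mathbb R)$, $m\le5$, with a simple factor of real rank at least two is one of
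$$\mathrm{SL}_3(\mathbb R),\quad \mathrm{SL}_4(\mathbb R),\quad \mathrm{SL}_5(\mathbb R),\quad \mathrm{Sp}_4(\mathbb R),\quad \mathrm{SO}(3,2),$$
in its standard representation.

**(F5)** In a Zariski dense subgroup of one of these groups, the elements whose eigenvalues have pairwise distinct moduli are Zariski dense. This is the density of $\mathbb R$-regular elements [BL, Pr].

*Proof of Theorem B.* By (F2), assume that $\Gamma$ is torsion-free. If its Zariski closure $G$ satisfies the rank hypothesis, then Theorem A applies to the closed orbit constructed in Step 0.

It remains to rule out a torsion-free $\Gamma$ acting properly on $V=\mathbb R^n$, $n\le 5$, for which $\mathfrak g$ contains a simple algebra of real rank at least two. We no longer assume cocompactness. Take such an example with $n$ minimal. Passing to a finite-index subgroup and then to a term of its derived series, we may assume that $G$ is Zariski connected and $\mathfrak g=[\mathfrak g,\mathfrak g]$. Every algebraic homomorphism from $G$ to a solvable group is then trivial.

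**The linear part.** Take a composition series of $V$ under the linear parts of $G$. On some factor $W$, the image of $\Gamma$ is Zariski dense in a group from (F4).

Suppose that this group is not $\mathrm{SO}(3,2)$. Since $\Gamma$ acts freely, each of its linear parts has eigenvalue $1$. As $G$ is an irreducible variety, there is one composition factor on which every element of $G$ has eigenvalue $1$. This factor is not $W$, so it has dimension at most two. It is not the standard representation of $\mathrm{SL}_2(\mathbb R)$, so it is a line. Hence all factors other than $W$ are lines, and $G$ acts trivially on them.

If the top factor $V/V'$ were a line, the affine action of $G$ on it would be by translations, hence trivial. Then $\Gamma$ would preserve the hyperplane $V'$, contrary to minimality. So $W=V/Z$ for a submodule $Z$. The linear action on $Z$ is unipotent, hence trivial.

We are left with two cases.

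- **(a)** The linear parts fix $Z$ pointwise, and act on $W=V/Z$ through a Zariski dense subgroup of $\mathrm{SL}(W)$ or $\mathrm{Sp}(W)$.
- **(b)** $V=W$, and the linear parts are Zariski dense in $\mathrm{SO}(3,2)$.

**Two elements.** By (F5), choose $\gamma\in\Gamma$ whose linear part $g$ has eigenvalues of pairwise distinct moduli on $W$. These eigenvalues are real. In case (a) we also require that none be $\pm1$. In case (b) they have the form $\lambda^{\pm1},\mu^{\pm1},1$, and we put $Z=\ker(g-1)$.

In both cases $g$ is diagonalizable and
$$V=P\oplus Z\oplus P^-,$$
where $P$ and $P^-$ are the sums of the expanding and contracting eigenspaces. Replacing $\gamma$ by its inverse if necessary, we have $\dim P\ge\dim P^->0$. Choose the origin so that $\gamma x=gx+v$ with $v\in Z$, and put $F=P\oplus Z$.

Choose $\delta\in\Gamma$ whose linear part $d$ satisfies
$$F+dF=V. \tag{1}$$
This is possible because (1) is a nonempty Zariski open condition on the action of $d$ on $W$. Nonemptiness is clear for $\mathrm{SL}(W)$. For the other two groups it follows from their transitivity on maximal isotropic subspaces.

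We claim that there is a vector
$$e\in(v+P)\cap d(v+P). \tag{2}$$
In case (a), take $e=v$.

In case (b), $F=P^\perp$, so (1) says that $P\cap dP=0$. The isotropic vectors of $F$ all lie in $P$, so $F\cap dP=0$. Thus the form pairs the isotropic planes $P$ and $dP$ perfectly. With $\ell=(P+dP)^\perp$ we obtain $V=P\oplus dP\oplus\ell$ and $F=P\oplus\ell$. Take $e\in\ell\cap(v+P)$.

Let $\sigma$ be the isometric involution that fixes $\ell$ pointwise and exchanges a basis of $P$ with the dual basis of $dP$. Then $\det\sigma=(-1)^2=1$. So $\sigma d$ is an isometry of determinant $1$ preserving $P$. Its determinants on $P$ and on $V/F\cong P^*$ are reciprocal, so it acts trivially on the line $F/P$. Hence $\sigma dv\in v+P=e+P$. Applying $\sigma$ gives $dv\in e+dP$, which proves (2).

**The contradiction.** By (1), the affine subspaces $F$ and $\delta F$ share a point $q$. The sequence
$$x_m=\gamma^{-m}(q+me)=g^{-m}q+m\,g^{-m}(e-v),\qquad m\ge0,$$
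is bounded, because $q\in F$ and $e-v\in P$. Likewise $\delta^{-1}q\in F$ and $d^{-1}e-v\in P$, so
$$y_m=\gamma^{-m}\delta^{-1}(q+me)=\gamma^{-m}(\delta^{-1}q+m\,d^{-1}e)$$
is bounded.

The element $\gamma^{-m}\delta^{-1}\gamma^m$ sends $x_m$ to $y_m$. By properness two of these elements coincide, so $\delta$ commutes with $\gamma^k$ for some $k\ge1$. But $F$ is the sum of the eigenspaces of $g^k$ for eigenvalues of modulus at least $1$. Hence $dF=F$, contradicting (1) and $P^-\ne0$. ∎

## References

- **[AMS1]** H. Abels, G. Margulis, G. Soifer, *On the Zariski closure of the linear part of a properly discontinuous group of affine transformations*, J. Differential Geom. 60 (2002).
- **[AMS2]** H. Abels, G. Margulis, G. Soifer, *The Auslander conjecture for dimension less than 7*, arXiv:2011.12788.
- **[BL]** Y. Benoist, F. Labourie, *Sur les difféomorphismes d'Anosov affines à feuilletages stable et instable différentiables*, Invent. Math. 111 (1993).
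- **[Bi]** D. Birkes, *Orbits of linear algebraic groups*, Ann. of Math. 93 (1971).
- **[DP]** K. Dekimpe, N. Petrosyan, *Crystallographic actions on contractible algebraic manifolds*, Trans. Amer. Math. Soc. 367 (2015). Numbering as in arXiv:1007.2749.
- **[FG]** D. Fried, W. Goldman, *Three-dimensional affine crystallographic groups*, Adv. Math. 47 (1983).
- **[GK]** W. Goldman, Y. Kamishima, *The fundamental group of a compact flat Lorentz space form is virtually polycyclic*, J. Differential Geom. 19 (1984).
- **[GM]** F. Grunewald, G. Margulis, *Transitive and quasitransitive actions of affine groups preserving a generalized Lorentz-structure*, J. Geom. Phys. 5 (1988).
- **[Kn]** A. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.
- **[Ma]** G. Margulis, *Complete affine locally flat manifolds with a free fundamental group*, J. Soviet Math. 36 (1987).
- **[Mo]** G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956).
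- **[Pr]** G. Prasad, *$\mathbb R$-regular elements in Zariski-dense subgroups*, Quart. J. Math. Oxford 45 (1994).
- **[Ra]** M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.
- **[Ro]** M. Rosenlicht, *On quotient varieties and the affine embedding of certain homogeneous spaces*, Trans. Amer. Math. Soc. 101 (1961).
- **[So]** G. Soifer, *Affine crystallographic groups*, Amer. Math. Soc. Transl. (2) 163 (1995).
- **[T1]** G. Tomanov, *The virtual solvability of the fundamental group of a generalized Lorentz space form*, J. Differential Geom. 32 (1990).
- **[T2]** G. Tomanov, *Properly discontinuous group actions on affine homogeneous spaces*, arXiv:1507.08179.
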